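\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{dfi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\tht}{\theta}
\newcommand{\sg}{\sigma}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\pa}{\partial}

\begin{document}

\title[Periodic solutions in every homotopy class]{Periodic Solutions of the Planar N-Center Problem in Every Free Homotopy Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
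In the planar $N$-center problem with a potential of degree $-\al$, where $N\ge2$ and $1\le\al<2$, we show that every free homotopy class contains a collision free periodic solution, for all masses and positions of the centers. The only exception is Euler's integrable problem $N=2$, $\al=1$. Any period larger than a constant times the word length of the class can be prescribed, and this bound has the optimal order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

A basic problem about a singular Lagrangian system is to decide which free homotopy classes of loops contain periodic solutions. For strong force potentials one can minimize the action in a class, because collisions have infinite action \cite{Go75}. For weaker singularities, including the Newtonian one, a minimizer may collide, and existence theorems restrict the class in order to prevent this. In this paper we remove the restriction for the planar $N$-center problem.

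Fix $N\ge2$ distinct points $c_1,\dots,c_N\in\cc$, masses $m_j>0$ and an exponent $\al\in[1,2)$. On $\cx=\cc\setminus\{c_1,\dots,c_N\}$ we consider
\begin{equation}\label{ncenter}
\ddot x=\nabla V(x),\qquad V(x)=\sum_{j=1}^N\frac{m_j}{\al|x-c_j|^\al},
\end{equation}
with energy $h=\frac12|\dot x|^2-V(x)$. A \emph{solution} always means a classical, collision free solution. Periods need not be minimal.

Join the centers to infinity by disjoint simple arcs, and let $a_1,\dots,a_N$ be the dual free generators of $\pi_1(\cx)$, so that $a_j$ goes once around $c_j$. A free homotopy class $\tau$ is a cyclically reduced word in these generators, and $|\tau|$ denotes its length. Another choice of generators changes $|\tau|$ by a bounded factor.

Following Yu \cite{Yu16}, represent a nontrivial class $\tau$ by an immersed loop in general position with as few self-intersections as possible, and call $\tau$ \textbf{admissible} if each simple sub-loop encloses at least two centers. By minimizing the action with fixed period, Yu proved the following.

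\begin{thmA}[{\cite[Theorems 1.1 and 1.2]{Yu16}}]
Let $\tau$ be admissible and $T>0$. If $\al\in(1,2)$, then $\tau$ contains a $T$-periodic solution. If $\al=1$, then either the same is true, or a sequence of loops in $\tau$ converges uniformly to a loop running back and forth along an arc that joins two centers (possibly equal) and meets no center in between.
\end{thmA}

Our main results need no hypothesis on $\tau$ and have no collision alternative.

\begin{thm}\label{thm 1}
Let $N\ge3$ and $\al\in[1,2)$. There are $C,h_0>0$, depending only on $\al$, the masses and the centers, such that for every free homotopy class $\tau$:
\begin{enumerate}
\item for every $T\ge C(1+|\tau|)$, the class $\tau$ contains a nonconstant $T$-periodic solution of \eqref{ncenter};
\item for every $h\in(-h_0,0)$, the class $\tau$ contains a periodic solution of energy $h$, and infinitely many distinct such orbits if $\tau$ is nontrivial.
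\end{enumerate}
\end{thm}

\begin{thm}\label{thm 2}
Let $N=2$. If $\al\in(1,2)$, both conclusions of Theorem \ref{thm 1} hold. If $\al=1$, the class $a_1^2a_2^2$ contains no periodic solution.
\end{thm}

The negative statement is a simple consequence of integrability, and we include it for completeness. Dullin and Montgomery \cite{DM16} describe the symbolic dynamics of that case in full.

\begin{cor}
Let $N\ge2$ and $\al\in[1,2)$. Every free homotopy class contains a periodic solution of \eqref{ncenter} if and only if $(N,\al)\ne(2,1)$.
\end{cor}

One would like to prescribe every $T>0$, as in Theorem A. The next result shows that this is impossible, and that the linear bound in Theorem \ref{thm 1} has the right order. Call $\tau$ \textbf{elementary} if it is a power $a_j^k$, $k\in\zz$. Call it \textbf{reversible} if its image in
$$W=\langle a_1,\dots,a_N\mid a_1^2=\dots=a_N^2=1\rangle$$
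is conjugate to its inverse.

\begin{thm}\label{thm 3}
Let $N\ge2$ and $\al\in[1,2)$. There is $c>0$ such that the following hold for every non-elementary class $\tau$.
\begin{enumerate}
\item If the word $\tau$ contains a power $a_j^k$ with $|k|\ge1+\frac1{2-\al}$, then $\tau$ contains no $T$-periodic solution with $T<c|\tau|$.
\item Let $\al=1$. If $\tau$ is admissible and not reversible, it contains a $T$-periodic solution for every $T>0$. Otherwise it contains none with $T<c|\tau|$.
\end{enumerate}
\end{thm}

\begin{rem}
In the Newtonian case with $N\ge3$, the threshold above which a non-elementary class carries all periods is therefore either $0$ or comparable to $|\tau|$, and the word $\tau$ decides which. We do not obtain such a classification of short periods for $\al>1$ or for elementary classes. As in \cite{Yu16}, the range $\al<1$ is not treated.
\end{rem}

Results related to Theorem A were proved at positive energy by Castelli \cite{Ca17}, Bolotin and Kozlov \cite{BK17} and Baranzini and Canneori \cite{BC24}, and for collinear centers by Chen and Yu \cite{CY18}. Each of them concerns a restricted family of classes. For the planar three-body problem, Moeckel and Montgomery \cite{MM15} realized all reduced classes for nearly equal masses and small nonzero angular momentum, by a different method.

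The work closest to ours is that of Soave and Terracini \cite{ST12}. At slightly negative energy they glue minimizing arcs inside a disc to nearly radial arcs outside it, and prescribe how each inner arc partitions the centers. We take this decomposition from them. Their theorem does not prescribe the homotopy class or the period. We also use the double cover branched at the centers, and the fact that Newtonian collisions of geodesics force reversibility. These ideas come from Bolotin \cite{Bo84} and Klein and Knauf \cite{KK92}; see also \cite{BK17}. The exchange arguments for crossing minimizers go back to Morse, Hedlund, Aubry and Mather; see \cite{Ba88}.

The idea of the proof is that an outer arc is homotopically trivial, so the words of consecutive inner arcs can cancel. It is then enough to generate $\pi_1(\cx)$ by inner arcs that cannot collide. For $N\ge3$ we exhibit such generators explicitly. For $N=2$ we use cancellation to make the sequence of inner arcs vary slowly, and show that a slowly varying sequence has no collision. The period is fixed by minimizing over the energy as well.

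\section{Outer and Inner Arcs}\label{sec arcs}

A curve $x(t)$ solves \eqref{ncenter} with energy $h$ if and only if $\ep x(\ep^{-(2+\al)/2}t)$ solves the problem with centers $\ep c_j$ and energy $\ep^{-\al}h$. In Sections \ref{sec arcs}--\ref{sec thm 2} we work with this rescaled problem, whose potential is denoted by $V_\ep$, and with energies in $J=[-3,-1]$. The phrase ``$\ep$ small'' never involves $\tau$.

Put $K=2\max|c_j|$ and $V_0(r)=\sum_j m_j/(\al r^\al)$. Let $r_h$ be the zero of $h+V_0$. Define $R$ by $(2-\al)V_0(R)=8$, and let $D$ be the closed disc $B(0,R)$. When $\ep=0$, solutions in $D$ with energy in $J$ satisfy
\begin{equation}\label{LaJa}
\frac{d^2}{dt^2}\frac{|x|^2}{2}=2h+(2-\al)V_0(|x|)\ge2 .
\end{equation}
For small $\ep$, therefore, $|x|^2$ is strictly convex along such solutions near $\pa D$. Also $h+V_\ep\ge1$ on $D$.

The first lemma is essentially the outer dynamics of \cite[Section 3]{ST12}.

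\begin{lm}\label{outer}
There are $\dl\in(0,1)$ and $L_1>0$ with the following property. For small $\ep$, $h\in J$ and $|\tht'-\tht|\le\dl$, there is a solution of energy $h$, called the \textbf{outer arc}, that leaves $D$ transversally at $Re^{i\tht}$ and first returns, transversally, at $Re^{i\tht'}$, its argument having changed by $\tht'-\tht$. Let $t$ be its duration, $L$ and $L'$ its initial and final angular momenta, and $G_h(\tht,\tht')=\int|\dot x|^2dt$. Then $G$ is smooth, and:
\begin{enumerate}
\item $dG=L'\,d\tht'-L\,d\tht+t\,dh$;
\item if $\tht'-\tht=\pm\dl$, then $\pm L>L_1$ and $\pm L'>L_1$;
\item $G_h$ is symmetric and $\pa_\tht\pa_{\tht'}G_h<0$; if the centers are real, then $G_h(-\tht,-\tht')=G_h(\tht,\tht')$;
\item as $\ep\to0$, both $\min G_h$ and $G_h(\tht,\tht)$ tend to $2\int_R^{r_h}\sqrt{2(h+V_0)}\,dr$, uniformly in $h$ and $\tht$.
\end{enumerate}
\end{lm}

\begin{proof}
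Consider the solution of energy $h$ leaving $D$ at $Re^{i\tht}$ with angular momentum $L$. For $\ep=L=0$ it is radial, stops at radius $r_h$, and returns transversally. So for small $\ep$ and $L$, the change $\Theta$ of its argument up to the first return is smooth in $(\tht,L,h,\ep)$.

For $\ep=0$ we have $\Theta=L\int|x|^{-2}dt$. Hence $\pa_L\Theta>0$ on some interval $|L|\le2L_0$, for all $h\in J$. Choose $\dl\in(0,1)$ smaller than all the values of $\Theta$ at $\ep=0$, $L=L_0$. For small $\ep$ the equation $\Theta=\tht'-\tht$ then has exactly one solution with $|L|\le2L_0$, and it is smooth in all parameters. As $\ep\to0$, both $L$ and $L'$ converge uniformly to their common value at $\ep=0$. This value has modulus less than $L_0$ and the sign of $\tht'-\tht$, which gives (2).

Statement (1) is the first variation formula for the Maupertuis action. The symmetries in (3) follow from uniqueness, applied to the reversed and to the conjugate arc, and $\pa_\tht\pa_{\tht'}G_h=-\pa L/\pa\tht'<0$. For $\ep=0$, (1) shows that $G_h$ is least when $\tht'=\tht$, where the arc is radial. This gives (4).
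\end{proof}

\begin{lm}\label{small L}
Let $\ep$ be small. If a solution with energy in $J$ starts on $\pa D$ and reaches $B(0,K\ep)$ without leaving $D$, its initial angular momentum satisfies $|L|<L_1$.
\end{lm}

\begin{proof}
Let $\ep=0$ and $|L|\ge L_1$. Since $L$ is conserved and $L^2\le2|x|^2V_0(|x|)$, the solution stays outside a fixed disc about the origin. By \eqref{LaJa} it reaches $|x|>R$. These initial data form a compact set, so for small $\ep$ the corresponding solutions still leave $D$ before meeting a fixed smaller disc.
\end{proof}

Inside $D$ we use the Jacobi length
$$\ell_h(y)=\int\sqrt{2(h+V_\ep(y))}\,|dy|,$$
whose geodesics are the reparametrized solutions of energy $h$. By the convexity of $|x|^2$, a short geodesic segment with ends in $D$ lies in the interior of $D$ apart from its ends. So a locally shortest path in $D$ meets $\pa D$ at most at its ends, and is a geodesic away from the centers. We often use the following consequence, the \emph{exchange argument}: if switching from one shortest path to another at a regular interior point gives a shortest path again, there is no corner, and the two paths lie on the same geodesic.

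Near a center we use the following standard fact; compare \cite[Section 5]{BK17}.

\begin{lm}\label{cone}
Consider a metric $\lambda(z)|z|^{-\beta}|dz|$ near $0\in\cc$, with $0<\beta<1$ and $\lambda$ continuous and positive. For every small $r$ there is $\dl_0>0$ such that any two points of the circle $|z|=r$ are joined, inside that circle, by a path shorter by at least $\dl_0$ than every path joining them through $0$. The constants are uniform over compact families of $\lambda$.
\end{lm}

\begin{proof}
For $\lambda=1$ this is a flat cone of total angle $2\pi(1-\beta)$. If the circle has distance $s$ from the vertex, its shortest chords have length at most $2s\sin\frac{\pi(1-\beta)}2<2s$. For small $r$, the ratio $\max\lambda/\min\lambda$ on the disc is as close to $1$ as we wish.
\end{proof}

\section{The Gluing Technique}\label{sec glue}

An \textbf{$n$-cycle} is a cyclic sequence $y=(y_1,\dots,y_n)$ of rectifiable paths in $D$, with ends on $\pa D$, such that the end $Re^{i\tht_i}$ of $y_i$ and the start $Re^{i\tht_i'}$ of $y_{i+1}$ satisfy $|\tht_i'-\tht_i|\le\dl$. We put
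$$\ca_h(y)=\sum_{i=1}^n\big(\ell_h(y_i)+G_h(\tht_i,\tht_i')\big).$$
If $y$ avoids the centers, its \emph{class} is that of the loop obtained by inserting the outer arcs. Inserting the short arcs of $\pa D$ instead gives the same class.

Let
$$f(h)=2\int_0^{r_h}\sqrt{2(h+V_0)}\,dr=\mathrm{const}\cdot|h|^{-\frac{2-\al}{2\al}}.$$
This function is increasing and strictly convex on $J$. So we can fix $\nu>0$ and $0<t_1<f'(-2)<t_2$ such that
\begin{equation}\label{convex}
f(h)-ht>f(-2)+2t+2\nu\qquad\text{for }h\in\{-3,-1\},\ t\in[t_1,t_2].
\end{equation}

\begin{dfi}\label{adapted}
A set $\ck$ of $n$-cycles is \textbf{adapted} to $\tau$ if:
\begin{enumerate}
\item each path of each cycle in $\ck$ meets $B(0,K\ep)$;
\item for each $h\in J$, $\ca_h$ attains its minimum $\mu(h)$ on $\ck$ at a cycle that avoids the centers, has class $\tau$, and is such that all uniformly close $n$-cycles belong to $\ck$;
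\item $\mu(h)\le n(f(h)+\nu)$ for all $h\in J$.
\end{enumerate}
\end{dfi}

\begin{prop}\label{glue}
Let $\ep$ be small, and suppose some set of $n$-cycles is adapted to $\tau$. Then for each $h\in J$, $\tau$ contains a periodic solution of energy $h$ that enters $D$ exactly $n$ times per period. For each $T\in[nt_1,nt_2]$, one of these solutions has period $T$.
\end{prop}

\begin{proof}
Let $y$ be a minimizer as in (2). Each $y_i$ is locally shortest, so after reparametrization it is a solution of energy $h$ meeting $\pa D$ only at its ends. By Lemma \ref{small L}, applied in both directions of time, its angular momentum at both ends has modulus less than $L_1$.

Let $L,L'$ belong to the $i$th outer arc. Moving the end of $y_i$ along $\pa D$, the derivative of $\ca_h$ in $\tht_i$ is the final angular momentum of $y_i$ minus $L$. If $\tht_i'-\tht_i=\dl$, this is negative by Lemma \ref{outer}(2). Increasing $\tht_i$ is then allowed and lowers $\ca_h$, which is impossible. The case $\tht_i'-\tht_i=-\dl$ is symmetric.

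Thus $\tht_i$ and $\tht_i'$ vary freely, and the angular momenta match at each junction. The energies and the signs of the radial velocities also match, so the velocities do. We obtain a periodic solution in $\tau$. Since $\pa_h\ell_h(y_i)$ is the duration of $y_i$, Lemma \ref{outer}(1) shows that its period is $\pa_h\ca_h(y)$.

It remains to choose $h$. As $V_\ep(x)\ge V_0(|x|+K\ep)$, condition (1) gives
$$\ell_h(y_i)\ge2\int_{K\ep}^R\sqrt{2(h+V_0(r+K\ep))}\,dr.$$
With Lemma \ref{outer}(4), this yields $\mu(h)\ge n(f(h)-\nu)$ for small $\ep$. The function $\mu$ is continuous, because $\ca_{h'}\le(1+C|h'-h|)\ca_h$. By (3) and \eqref{convex}, $\mu(h)-hT$ attains its minimum over $J$ at an interior point $h$. For the corresponding cycle $y$ and all $h'\in J$,
$$\ca_{h'}(y)-h'T\ge\mu(h')-h'T\ge\mu(h)-hT=\ca_h(y)-hT.$$
Hence $\pa_h\ca_h(y)=T$.
\end{proof}

\begin{cor}\label{reduce}
Suppose that for each small $\ep$ there is $C_\ep$ with the following property. For every $\tau$ there is a positive integer $n_\tau\le C_\ep(1+|\tau|)$ such that sets of $n$-cycles adapted to $\tau$ exist for $n=n_\tau,n_\tau+2,\dots$. Then both conclusions of Theorem \ref{thm 1} hold.
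\end{cor}

\begin{proof}
Consecutive intervals $[nt_1,nt_2]$ and $[(n+2)t_1,(n+2)t_2]$ overlap once $n\ge2t_1/(t_2-t_1)$. Fixing one $\ep$ and scaling back gives (1).

Taking $h=-2$ and all small $\ep$ gives the energies $-2\ep^\al$ of the original problem. If two values of $n$ give the same orbit, up to time reversal, the two solutions cover a loop of some class $\rho$ different numbers of times $k\ne k'$. Then $|\tau|=k|\rho|=k'|\rho|$, so $\tau$ is trivial. This gives (2).
\end{proof}

\section{Proof of Theorem \ref{thm 1}}\label{sec thm 1}

In this section $N\ge3$. Let $\Pi$ be the fundamental group of $D\setminus\{\ep c_1,\dots,\ep c_N\}$ based at the point $R$.

A \emph{cut system} consists of disjoint simple arcs $\kappa_j$ from the centers to $\pa D$, each meeting $\pa D$ only at its end. We number the cuts, and the centers with them, counterclockwise and modulo $N$. The arc of $\pa D$ from $\kappa_j$ to $\kappa_{j+1}$ is the \emph{gap} $e_j$, and the base point is counted in $e_0$. The \emph{word} of a path records $a_j$ or $a_j^{-1}$ when the path crosses $\kappa_j$ with the center on its left or right, respectively. These letters freely generate $\Pi$.

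Let $\Sigma$ be the cover of the punctured disc with deck group $W=\Pi/\langle\!\langle a_j^2\rangle\!\rangle$, completed by adding branch points above the centers. It does not depend on the cut system. It is a union of \emph{tiles}, which are copies of $D$ cut along the $\kappa_j$. The two lifts of $\kappa_j$ at a branch point $p$ form a \emph{wall} with label $j$. The tiles are glued along the walls according to the Cayley tree of $W$. Therefore:
\begin{itemize}
\item $\Sigma$ is simply connected, and each wall separates it;
\item the involution $\sg_p\in W$ fixing $p$ exchanges the two halves of its wall and the two sides, and has no other fixed point;
\item each component of $\pa\Sigma$ is a properly embedded line along which the labels of the walls increase cyclically, so it passes through a tile at most once.
\end{itemize}

The lifted Jacobi length makes $\Sigma$ a proper length space, with distance $d_h$, on which $W$ acts by isometries. In the coordinate $z$ given by $x-\ep c_j=z^2$, the metric is $\lambda(z)|z|^{1-\al}|dz|$, with $\lambda$ continuous and positive. If $\al=1$, then $\lambda$ is smooth.

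Fix a lift $b$ of the base point and let $E$ be the boundary line through $b$, parametrized by the polar angle.

\begin{dfi}
An element $w\in W$ is \textbf{good} if some compact set meets every path from $E$ to $wE$, and no $\sg_p$ maps $E$ to $wE$.
\end{dfi}

This notion does not depend on the cut system. If $w$ is good, then $wE\ne E$ and $w^{-1}$ is good.

Given a cut system, define $g_k\in\Pi$ for $k\in\zz$ by $g_0=1$ and $g_k=g_{k-1}a_k$. This is the word of the boundary path from $e_0$ to $e_k$. Put
\begin{align*}
P_j&=g_{j-1}\,(a_{j+1}a_{j+2})\,g_{j+3}^{-1},\\
Q_j&=g_{j-1}\,(a_{j+1}a_{j+2}a_{j+4}a_{j+5})\,g_{j+6}^{-1}.
\end{align*}
Each is represented by a boundary path to the gap $e_{j-1}$, an \emph{inner path} with the word in parentheses ending in $e_{j+3}$ or $e_{j+6}$ respectively, and a boundary path back. A bar denotes the image in $W$.

\begin{lm}\label{generate}
For any cut system, the elements $P_j,Q_j$ with $-5\le j\le N-6$ generate $\Pi$, and all $\bar P_j,\bar Q_j$ are good.
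\end{lm}

\begin{proof}
We have $P_j^{-1}Q_j=g_{j+5}g_{j+6}^{-1}$. These products generate $g_1,\dots,g_N$, and so $\Pi$.

Let $w$ be $\bar P_j$ or $\bar Q_j$. The inner path lifts to a path from $E$ to $wE$. Consecutive labels in its word are distinct modulo $N$, so it crosses no wall twice. In the first tile, $E$ passes through the gap $e_{j-1}$ and meets only the walls $j-1$ and $j$. As $N\ge3$, it misses the first wall crossed, whose label is $j+1$. Likewise $wE$ misses the last wall crossed.

So the walls crossed are exactly those that separate $E$ from $wE$ and meet neither. Any one of them is the required compact set. An involution mapping $E$ to $wE$ would reverse this sequence of walls and preserve the labels. But the sequence of labels starts with a step $+1$, the reversed sequence starts with a step $-1$, and $1\not\equiv-1\pmod N$.
\end{proof}

\begin{lm}\label{class}
Let $w$ be good, $h\in J$, and let $\gm$ be a shortest path from $\xi\in E$ to $\eta\in wE$.
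\begin{enumerate}
\item The path $\gm$ avoids the branch points.
\item For each branch point $p$, the path $\sg_p\gm$ is disjoint from $\gm$, and lies on the same side of $\gm$ as $p$.
\item Extend $\gm$ along $E$ and $wE$ to a path from $b$ to $wb$. The element $s(w)\in\Pi$ given by its projection depends only on $w$. Moreover $s(w^{-1})=s(w)^{-1}$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) For $\al>1$ this follows from Lemma \ref{cone}. For $\al=1$ the metric is smooth, and $\sg_p$ is an isometry with differential $-\mathrm{Id}$ at $p$. If $p\in\gm$, then $\sg_p$ reverses the geodesic $\gm$. Since $\gm$ meets $\pa\Sigma$ only at its ends, $\sg_p\xi=\eta$. This contradicts goodness.

(2) Write $\sg=\sg_p$. By goodness the four points $\xi,\eta,\sg\xi,\sg\eta$ are distinct. If $x\in\gm\cap\sg\gm$, then $x$ is an interior point and $\sg x\ne x$ is another common point. Exchanging the two shortest arcs from $x$ to $\sg x$ shows that $\gm$ and $\sg\gm$ lie on one geodesic. They then have the same ends, a contradiction.

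Let $\Omega$ be the side of $\gm$ that does not contain $\sg\gm$, and suppose $p\in\Omega$. The connected set $\Omega\cup\gm$ misses $\sg\gm$ and contains $p\in\sg\Omega$. So it lies in $\sg\Omega$, and $\Omega\subsetneq\sg\Omega$. Applying $\sg$ gives the opposite strict inclusion, which is absurd.

(3) First fix $(h,\xi,\eta)$. By the exchange argument, two different shortest paths meet only at their ends, so they bound a disc. A branch point $p$ in that disc would be to the left of one path and to the right of the other. The boundary point $\sg_p\xi$, however, is on the same side of both, contrary to (2). So the disc contains no branch point, and the two paths define the same element of $\Pi$.

Now let $(h_k,\xi_k,\eta_k)\to(h,\xi,\eta)$. A subsequence of the corresponding shortest paths converges uniformly to a shortest path for the limiting data. By (1) the limit avoids the branch points, so along the subsequence the elements of $\Pi$ eventually agree with that of the limit. The element is thus locally constant on the connected set $J\times E\times wE$. The last claim follows by reversing $\gm$ and applying $w^{-1}$.
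\end{proof}

To compute $s$ we choose the cuts suitably. Let $\kappa_j$ be a shortest path from the $j$th center to $\pa D$ for $\ell_{-2}$. By Lemma \ref{cone} with $\beta=\al/2$, it meets no center after its start. It ends orthogonally to $\pa D$. If two such paths met, they would lie on one geodesic, by the exchange argument or by orthogonality at a common end, and so would start at the same center. They therefore form a cut system, which we call \emph{minimal}.

\begin{lm}\label{compute}
For a minimal cut system, $s(\bar P_j)=P_j$ and $s(\bar Q_j)=Q_j$.
\end{lm}

\begin{proof}
By Lemma \ref{class}(3), we may take $h=-2$ and let $\xi,\eta$ be the ends of the lifted inner path, chosen in the interiors of their gaps. We must show that a shortest path $\gm$ from $\xi$ to $\eta$ has the same word as the inner path.

\emph{Step 1: $\gm$ crosses each wall at most once.} A half-wall $\kappa$ is a shortest path from its branch point $p$ to $\pa\Sigma$. If $\gm$ met it twice or tangentially, they would lie on one geodesic, and $\gm$ would contain $p$. So $\gm$ meets $\kappa$ at most once, and transversally.

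Suppose $\gm$ meets $\kappa$ and $\sg_p\kappa$ at distances $t$ and $t'$ from $p$. Then $\sg_p\gm$ meets $\kappa$ at distance $t'$. By Lemma \ref{class}(2) that point is on the same side of $\gm$ as $p$, so $t'<t$. By symmetry $t<t'$, a contradiction.

Thus $\gm$ crosses exactly the walls separating $\xi$ from $\eta$, once each. Its word has the required letters, and only their signs remain to be found.

\emph{Step 2: a rule for the signs.} The sign at the wall through $p$ is positive exactly when $p$ is to the left of $\gm$. By Lemma \ref{class}(2), this means that $\sg_p\xi$ is to the left of $\gm$. Both $\eta$ and $\sg_p\xi$ lie beyond the wall. Order the boundary points beyond the wall counterclockwise, starting from the end of the wall on the right of $\gm$. The sign is then positive exactly when $\eta$ precedes $\sg_p\xi$.

To compare two such points, follow the chain of tiles leading to each from the wall. In a tile entered through the wall $i$, record $k\in\{1,\dots,N-1\}$ if the chain leaves through the wall $i+k$. Record $k+\frac12$, with $k\in\{0,\dots,N-1\}$, if it ends in the gap $e_{i+k}$. These numbers list the sides of the tile counterclockwise from the entrance. So points with different codes are ordered lexicographically by their codes. The code of $\eta$ is read by following $\gm$ forward from the wall. Since $\sg_p$ preserves labels, the code of $\sg_p\xi$ is read by following $\gm$ backward.

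\emph{Step 3: the codes.} They are as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l}
&\text{wall}&\text{code of }\eta&\text{code of }\sg_p\xi\\ \hline
P_j&j+1&(1,\frac32)&(N-\frac32)\\
&j+2&(\frac32)&(N-1,N-\frac32)\\ \hline
Q_j&j+1&(1,2,1,\frac32)&(N-\frac32)\\
&j+2&(2,1,\frac32)&(N-1,N-\frac32)\\
&j+4&(1,\frac32)&(N-2,N-1,N-\frac32)\\
&j+5&(\frac32)&(N-1,N-2,N-1,N-\frac32)
\end{array}
$$
For $N\ge3$ the first code precedes the second in every row. The first entries decide this, except in the fourth and fifth rows when $N=3$, where the second entries do. All signs are therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1}]
Let $w_1,\dots,w_n$ be good. Let $\ck$ consist of the projections of all $n$-tuples of rectifiable paths from $\xi_i$ to $w_i\eta_i$, where $\xi_i,\eta_i\in E$ and $|\xi_{i+1}-\eta_i|\le\dl$ for $i\in\zz/n$.

Each path meets $B(0,K\ep)$. Otherwise it could be pushed into $\pa D$, and we would have $w_iE=E$. Minimizing $\ca_h$ on $\ck$ amounts to minimizing
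$$\sum_i\big(d_h(\xi_i,w_i\eta_i)+G_h(\eta_i,\xi_{i+1})\big).$$
The compact sets in the definition of goodness show that this sum tends to infinity with $\max_i(|\xi_i|+|\eta_i|)$. So the minimum is attained. By Lemma \ref{class}, a minimizing cycle avoids the centers and has class $s(w_1)\cdots s(w_n)$. Uniformly close cycles lift to close paths, and so belong to $\ck$. Thus conditions (1) and (2) of Definition \ref{adapted} hold for this class.

To obtain (3), we insert a short good element and its inverse. Fix a cut system in $B(0,K)$ for the unscaled centers, and a smooth loop based at $K$ representing its element $P_1$. Scale both by $\ep$ and connect them radially to $\pa D$. By Lemma \ref{generate} this gives a good element $u$. The scaled loop has length $O(\ep^{1-\al/2})$, and $V_\ep(r)\le V_0(r-K\ep)$ on the radial segment. By Lemma \ref{outer}(4), for small $\ep$,
\begin{equation}\label{pad}
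d_h(b,u^{\pm1}b)+G_h(b,b)\le f(h)+\nu/2\qquad(h\in J).
\end{equation}

Fix such an $\ep$ and a minimal cut system. By Lemmas \ref{generate} and \ref{compute}, $\tau$ is represented by $s(w_1)\cdots s(w_{n_0})$, where $n_0\le C_\ep(1+|\tau|)$ and each $w_i$ is one of the finitely many $\bar P_j^{\pm1},\bar Q_j^{\pm1}$ with $-5\le j\le N-6$. Append pairs $u,u^{-1}$ until there are $n$ elements. This does not change the class. Taking $\xi_i=\eta_i=b$ and using \eqref{pad},
$$\mu(h)\le C'_\ep n_0+(n-n_0)\big(f(h)+\nu/2\big).$$
This is at most $n(f(h)+\nu)$ once $n\ge2C'_\ep n_0/\nu$. Corollary \ref{reduce} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm 2}}\label{sec thm 2}

Let $N=2$, with centers $\pm a$ on the real axis. Until the last paragraph of this section, $\al\in(1,2)$. The cover $\Sigma$ is now the strip
$$\Sigma=\{z:|\ep a\cos\pi z|\le R\},\qquad x=\ep a\cos\pi z.$$
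It is bounded by a graph $E^+$ over $\rr$ and its complex conjugate $E^-$. The branch points are the integers, and the deck transformations are $z\mapsto\pm z+2k$. Conjugation is also an isometry. The intervals $I_k=[k,k+1]$, which cover the segment between the centers, are therefore geodesics. On $E^\pm$ the polar angle of $x$ is monotone in $\operatorname{Re}z$. We use it to evaluate $G_h$ and to measure angular distance.

\begin{lm}\label{legs}
A shortest path from $u\in\rr$ to a point of $E^\pm$ meets $\rr$ only at $u$.
\end{lm}

\begin{proof}
By Lemma \ref{cone}, no interior point of the path is an integer. Suppose an interior point $v$ is real. Reflecting the part before $v$ gives another shortest path, so the path is tangent to $\rr$ at $v$. It then follows $\rr$ up to an integer, a contradiction.
\end{proof}

For $u,u'\in\rr$ define
$$U(u,u')=\min\{d_h(u,\xi)+G_h(\xi,\eta)+d_h(\eta,u')\},$$
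the minimum being over $\xi,\eta\in E^+$ at angular distance at most $\dl$. Using $E^-$ gives the same function. It is positive, symmetric and continuous in $(u,u',h)$. It is unchanged when both variables are translated by $2$ or reflected about the same integer.

\begin{lm}\label{monge}
If $u\le v$ and $u'\le v'$, then
\begin{equation}\label{M}
U(u,u')+U(v,v')\le U(u,v')+U(v,u').
\end{equation}
Consequently:
\begin{enumerate}
\item $U(u,u)+U(v,v)\le2U(u,v)$, and each $I_k$ contains a point $u_*$ with $U(u_*,u_*)=e:=\inf U$;
\item if $u$ and $v$ lie on opposite sides of an integer $p$ (equality allowed), then $U(u,2p-v)\le U(u,v)$;
\item if $v\ge\max(u,u')$ or $v\le\min(u,u')$, then $U(u,u')+e\le U(u,v)+U(v,u')$.
\end{enumerate}
\end{lm}

\begin{proof}
Order $E^+$ by the real part. Let $(\xi,\eta)$ realize $U(u,v')$ and let $(\xi',\eta')$ realize $U(v,u')$. If $\xi\ge\xi'$, the shortest paths from $u$ to $\xi$ and from $v$ to $\xi'$ meet, as both lie in the upper half of the strip. Switching at a common point gives \eqref{M}. If $\eta\le\eta'$, we do the same with the paths from $\eta$ to $v'$ and from $\eta'$ to $u'$.

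In the remaining case $\xi<\xi'$ and $\eta'<\eta$. Every pair in $[\xi,\xi']\times[\eta',\eta]$ is then at angular distance at most $\dl$. Lemma \ref{outer}(3) gives
$$G_h(\xi,\eta')+G_h(\xi',\eta)\le G_h(\xi,\eta)+G_h(\xi',\eta'),$$
and \eqref{M} follows by exchanging the outer arcs.

The inequality in (1) is the case $(u',v')=(u,v)$. It shows that $\inf U$ equals the infimum on the diagonal, which by symmetry is attained in each $I_k$. For (2), suppose $u\le p\le v$. Apply \eqref{M} to $u\le2p-u$ and $2p-v\le v$, and use the reflection about $p$. For (3), \eqref{M} gives $U(u,u')+U(v,v)\le U(u,v)+U(v,u')$.
\end{proof}

An \textbf{itinerary} of period $n$ is a sequence of integers $(k_i)_{i\in\zz}$ together with a deck transformation $\varphi$ such that $I_{k_{i+n}}=\varphi I_{k_i}$. We require $\varphi$ to be a translation if $n$ is even and a half-turn if $n$ is odd.

Consider a $\varphi$-invariant path that crosses $\rr$ exactly in the interiors of the $I_{k_i}$, successively, going upward for odd $i$ and downward for even $i$. It projects to a loop. The class of this loop depends only on the itinerary, since the two halves of the strip are simply connected. Inserting two equal consecutive entries, periodically, does not change the class.

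A \emph{run} is a maximal block of equal entries. The itinerary is \textbf{$m$-slow} if $|k_{i+1}-k_i|\le1$ for all $i$, there are at least three runs per period, and each run has at least $m$ entries.

\begin{lm}\label{slow}
For fixed small $\ep$ there is $m$ with the following property. Let $h\in J$ and let the itinerary be $m$-slow. If $(u_i)$ minimizes
$$S=\sum_{i=1}^nU(u_i,u_{i+1})\qquad\text{subject to}\quad u_i\in I_{k_i},\quad u_{i+n}=\varphi u_i,$$
then no $u_i$ is an integer.
\end{lm}

\begin{proof}
All modifications below are repeated periodically. Suppose $u_i=p\in\zz$. The shortest paths realizing $U(u_{i-1},p)$ and $U(p,u_{i+1})$, taken in opposite halves of the strip, form a path from $E^-$ to $E^+$ through $p$. By Lemma \ref{cone} with $\beta=\al-1$, we can shorten it by $\dl_0$ inside a disc of radius less than $1$ about $p$. Here $\dl_0>0$ depends neither on $h$ nor on the itinerary. The new path crosses $\rr$ at a point $v$ of that disc. So replacing $u_i$ by $v$ lowers $S$ by at least $\dl_0$.

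By minimality, $v$ does not lie in $I_{k_i}$. It lies in the other interval $I'$ with endpoint $p$. If neither $I_{k_{i-1}}$ nor $I_{k_{i+1}}$ is $I'$, then both $u_{i\pm1}$ lie on the side of $p$ opposite to $v$. By Lemma \ref{monge}(2), the point $2p-v\in I_{k_i}$ also lowers $S$ by at least $\dl_0$, a contradiction.

Hence $i$ is at one end of its run $A$, and the adjacent run $B$ lies in $I'$. Replacing $u_i$ by $v$ transfers one entry from $A$ to $B$. We restore the itinerary by duplicating an entry of $A$ and deleting an entry of $B$.

\emph{Duplication.} Let $M$ be the maximum of $U(u,u')$ over $|u-u'|\le2$ and $h\in J$. Compare the minimizer with the sequence in which all entries of $A$ are replaced by the point $u_*$ of Lemma \ref{monge}(1). This shows that the $|A|-1$ terms of $S$ inside $A$ have sum at most $(|A|-1)e+2M$. One of them is thus at most $e+2M/(m-1)$. By Lemma \ref{monge}(1), both of its entries $u_j$ satisfy
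$$U(u_j,u_j)\le e+\frac{4M}{m-1}.$$
We duplicate one with $j\ne i$. This adds exactly $U(u_j,u_j)$ to $S$.

\emph{Deletion.} If an interior entry of $B$ is a weak local extremum, deleting it lowers $S$ by at least $e$, by Lemma \ref{monge}(3). Otherwise the entries of $B$ are monotone, and some interior entry satisfies $|u_{j+1}-u_j|\le1/(m-2)$. Then $U(u_{j-1},u_{j+1})\le U(u_{j-1},u_j)+\omega_m$, where $\omega_m\to0$ as $m\to\infty$ by uniform continuity. Deleting $u_j$ lowers $S$ by at least $U(u_j,u_{j+1})-\omega_m\ge e-\omega_m$.

After the three modifications we have the original itinerary, and $S$ has changed by at most $-\dl_0+4M/(m-1)+\omega_m$. For large $m$ this is negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 2}]
Represent $a_1,a_2$ by loops that cross the segment between the centers once each. Lifting a word for $\tau$, we get an itinerary of period $\max(|\tau|,2)$ or less whose steps $|k_{i+1}-k_i|$ are bounded independently of $\tau$. For the trivial class we use the word $a_1a_1^{-1}$.

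Now insert pairs of equal entries. First create at least three runs per period. Next insert each integer skipped by a step twice. Finally lengthen each run to at least $m$ entries. This gives an $m$-slow itinerary for $\tau$ of period $n_\tau\le C_\ep(1+|\tau|)$. Further pairs give the periods $n=n_\tau+2,n_\tau+4,\dots$.

Consider sequences of rectifiable paths $\gm_i$ with $\gm_{i+n}=\varphi\gm_i$ such that:
\begin{itemize}
\item $\gm_i$ goes from $E^-$ to $E^+$ for odd $i$, and from $E^+$ to $E^-$ for even $i$;
\item $\gm_i$ meets $I_{k_i}$;
\item the end of $\gm_i$ and the start of $\gm_{i+1}$ are at angular distance at most $\dl$.
\end{itemize}
Let $\ck$ be the set of their projections. Condition (1) of Definition \ref{adapted} is clear. The minimum of $\ca_h$ on $\ck$ equals the minimum of $S$, which is attained by compactness. By Lemmas \ref{legs} and \ref{slow}, each minimizing $\gm_i$ meets $\rr$ at exactly one point, interior to $I_{k_i}$. So the minimizer avoids the centers and has class $\tau$, and all close cycles belong to $\ck$. This is condition (2).

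For (3), let $|u-u'|\le2$. Go along $\rr$ from $u$ to a nearest integer, vertically to $E^+$ and back, and along $\rr$ to $u'$. The horizontal parts have length $O(\ep^{1-\al/2})$. The vertical segment projects to the part of the real axis between a center and $\pa D$, so its length is at most $\int_0^R\sqrt{2(h+V_0)}\,dr$. By Lemma \ref{outer}(4), $U(u,u')\le f(h)+\nu$ for small $\ep$. Corollary \ref{reduce} now proves the theorem for $\al>1$.

Finally let $\al=1$, and scale the centers to $c_1=1$, $c_2=-1$. Put $x=\cos z$, $z=u+iv$, and $dt=|\sin z|^2ds$. In these elliptic coordinates the equations separate, and on the energy level $h$,
$$\frac{d^2u}{ds^2}=\phi'(u),\qquad\phi(u)=(m_1-m_2)\cos u-h\cos^2u.$$
A periodic solution in the class $a_1^2a_2^2$ would lift to a closed curve with nonzero winding number about an even and an odd multiple of $\pi$. The interior of the range of $u$ would then contain some interval $[k\pi,(k+1)\pi]$. Since $\phi$ is even and $2\pi$-periodic, it takes the value $\phi(\max u)$ in that interval. By conservation of $\frac12(du/ds)^2-\phi(u)$, the derivative $du/ds$ would vanish at an interior point of the range. This is impossible, because a periodic solution of such an equation has zero velocity only at its extreme values.
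\end{proof}

\section{Proof of Theorem \ref{thm 3}}\label{sec thm 3}

We return to the unscaled problem, and treat negative and nonnegative energies separately.

\begin{lm}\label{negative}
There is $c>0$ such that every $T$-periodic solution of negative energy in a non-elementary class $\tau$ satisfies $T\ge c|\tau|$.
\end{lm}

\begin{proof}
Fix disjoint closed discs about the centers. The solution is contained in none of them, so it has a point outside all of them. Hence its energy lies in a fixed interval $[-h_1,0]$.

Near $c_j$ write $x-c_j=re^{i\tht}$, and let $\chi$ be the argument of $\dot x$. Since $|\dot x|^2=2m_j/(\al r^\al)+O(1)$,
$$\dot\chi=\frac{\dot x\times\ddot x}{|\dot x|^2}=\Big(\frac\al2+O(r^\al)\Big)\dot\tht+O(1).$$
Also $\dot\tht$ has the sign of $\sin(\chi-\tht)$. So in a fixed small disc $B(c_j,r_1)$, the unsigned angle $\Psi=\arccos\cos(\chi-\tht)\in[0,\pi]$ satisfies
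$$\dot\Psi\le-\tfrac{2-\al}4|\dot\tht|+C\qquad\text{almost everywhere}.$$
On a visit to this disc of duration $t$, we get $\int|\dot\tht|\le C(1+t)$.

The speed is bounded outside the discs $B(c_j,r_1/2)$. So a visit that reaches $B(c_j,r_1/2)$ has duration bounded below, and on it $\int|\dot\tht|\le Ct$. Push the parts of the solution inside the discs $B(c_j,r_1/2)$ radially to their boundaries. This gives a loop in $\tau$ of Euclidean length at most $CT$ that stays at distance at least $r_1/2$ from the centers. The word length of such a loop is at most a constant times its length, by the \v Svarc--Milnor lemma \cite[I.8.19]{BH99}.
\end{proof}

For $h\ge0$ the Jacobi metric $2(h+V)|dx|^2$ has negative curvature on $\cx$; see \cite{KK92,BK17}. Indeed, $h+V$ is a sum of exponentials of harmonic functions, two of which have everywhere different gradients, so $\Delta\log(h+V)>0$.

\begin{lm}\label{monogon}
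If an arc of a solution with energy $h\ge0$ is a loop freely homotopic to $a_j^{\pm l}$, with $l\ge1$, then $l(2-\al)<1$.
\end{lm}

\begin{proof}
Lift the loop to the annular cover of $\cx$ associated with $a_j^l$, and take a simple sub-loop there. It is a geodesic with one corner, whose exterior angle is at most $\pi$. By Gauss--Bonnet and negative curvature it bounds no disc. It therefore bounds an annulus together with the $l$-fold lift of a circle $|x-c_j|=r$, for small $r$. The total geodesic curvature of that lift tends to $\pi l(2-\al)$ as $r\to0$. By Gauss--Bonnet, the integral of the curvature over the annulus plus the exterior angle tends to $\pi l(2-\al)$. Hence $\pi l(2-\al)<\pi$.
\end{proof}

To produce such loops, give $\cx$ an auxiliary complete hyperbolic metric with cusps at the centers and a funnel at infinity. A non-elementary class $\tau$ is then represented by a closed geodesic. We say that $\tau$ is \emph{$l$-linked} if some lift of this geodesic to the hyperbolic plane crosses its image under $a^l$, where $a$ is a conjugate of a generator. In that case the corresponding lifts of any loop in $\tau$ meet, since they have the same ideal endpoints as the two geodesics. So the periodic extension of any loop in $\tau$ has an arc that is a loop homotopic to some $a_j^{\pm l}$.

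\begin{lm}\label{linked}
Let $\tau$ be non-elementary.
\begin{enumerate}
\item If the word $\tau$ contains $a_j^k$ with $|k|>l\ge1$, then $\tau$ is $l$-linked.
\item If $\tau$ is not admissible, then it is $1$-linked.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Take the power $a_j^k$ to be maximal, and take the cuts to be geodesics. The lifts of the $j$th cut that issue from one parabolic point divide the plane into sectors $S_i$, $i\in\zz$. A generator $a$ of the stabilizer of that point maps $S_i$ to $S_{i+1}$. A suitable lift of the closed geodesic goes from $S_0$ to $S_{|k|}$, with the numbering chosen accordingly. Its image under $a^l$ goes from $S_l$ to $S_{|k|+l}$. As $0<l<|k|<|k|+l$, the endpoints alternate and the two lines cross.

(2) We use the standard count of self-intersections. Write $\tau$ as the $k$th power of a primitive class. A loop in $\tau$ in general position has at least $k-1$ double points coming from lifts with a common axis. It has at least one more for each orbit of pairs of lifts with crossing axes. A perturbation of the closed geodesic has exactly these double points. So for a loop with the least number of self-intersections, lifts with distinct non-crossing axes are disjoint.

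Such a loop has no contractible simple sub-loop, since one could be deleted. If $\tau$ is not admissible, it therefore has a simple sub-loop enclosing exactly one center. Some lift then meets its image under a conjugate $a$ of a generator. The parabolic element $a$ preserves no axis, so the two axes are distinct, and they must cross.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 3}]
(1) By Lemma \ref{linked}, $\tau$ is $l$-linked with $l=|k|-1\ge1/(2-\al)$. By Lemma \ref{monogon} it contains no periodic solution with $h\ge0$, and Lemma \ref{negative} applies.

(2) Let $\al=1$. If $\tau$ is not admissible, the same argument works with $l=1$.

Suppose $\tau$ is reversible and contains a periodic solution with $h\ge0$. Form the branched cover with group $W$ as before, now over the whole plane. It is simply connected. Its Jacobi metric is smooth and complete, with negative curvature off the branch points. The solution lifts to a geodesic translated by an element $\bar\tau\in W$ representing $\tau$. By the flat strip theorem \cite[II.2.13]{BH99}, this is the only axis of $\bar\tau$. An element conjugating $\bar\tau$ to $\bar\tau^{-1}$ thus reverses this axis and fixes a point on it. That point is a branch point, so the solution has a collision, a contradiction. Hence only negative energies occur, and Lemma \ref{negative} applies again.

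Finally let $\tau$ be admissible, and suppose the second alternative of Theorem A occurs for some $T$. A loop close to the limit follows the given arc back and forth, and winds some number of times near each end. So $\tau$ has a representative in a subgroup generated by two conjugates of generators. The image of that subgroup in $W$ is generated by two involutions, and in such a group every element is conjugate to its inverse. Thus $\tau$ is reversible. If $\tau$ is admissible and not reversible, Theorem A therefore gives a $T$-periodic solution for every $T>0$.
\end{proof}

\end{document}
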